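\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[hidelinks,unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ag}{\widehat{\mathfrak g}}
\newcommand{\tor}{\mathfrak t}
\newcommand{\htil}{\widetilde h}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}

\title[Integral and modular affine Yangians]{PBW theorem for integral and modular affine Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
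\maketitle
\tableofcontents

\section*{Introduction}

The Yangian of a simple Lie algebra $\g$, defined by Drinfeld \cite{Drinfeld85,Drinfeld88}, deforms the enveloping algebra of $\g[u]$. The PBW theorem \cite{Levendorskii} says that this deformation is flat. When the theorem holds over the integers, the Yangian can be reduced modulo a prime. Brundan and Topley developed the resulting theory in type $A$ and described the $p$-centre \cite{BT}, and Goodwin and Topley applied it to restricted finite $W$-algebras \cite{GT}. Modular Yangians and integral forms of classical type are studied by Chang, Hu and Hu \cite{CHH1,CHH2}.

For an affine Yangian the classical object is the central extension of $\g\otimes A$ by $\Omega^1_A/dA$, where $A$ is the ring of polynomials in $z^{\pm1}$ and $u$. This centre depends on the characteristic. Over $\Z$ it has torsion, such as the class of $z^{p-1}dz$. Over a field of characteristic $p$ it gains a dimension in every nonzero bidegree divisible by $p$. The modular PBW problem therefore includes the question of which centre survives quantization.

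In characteristic zero, the PBW theorem is due to Guay in affine type $A$ \cite{Guay}. For simply laced affine types it was proved by Guay, Regelskis and Wendlandt, using vertex representations \cite{GRW}, and by Yang and Zhao, using shuffle algebras \cite{YZ}. Volkov and Stukopin treat $\widehat{\mathfrak{sl}}(m|n)$ with evaluation maps and the coproduct \cite{VS}. The arguments based on representations use the fact that a faithful module over a Lie algebra has jointly faithful tensor powers over the enveloping algebra. This is false in characteristic $p$, where $p$th powers are primitive. To our knowledge, the PBW problem for affine Yangians has remained open over $\Z$ and in every positive characteristic.

We solve it for all simply laced affine types other than $A_1^{(1)}$. Let $Y_\Z$ be the subring of the affine Yangian generated by the Drinfeld generators. We prove that
\[
\gr Y_\Z\cong U\bigl(\g_\Z\otimes A\oplus(\Omega^1_A/dA)/\text{torsion}\bigr),
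\qquad A=\Z[z^{\pm1},u].
\]
Ordered monomials thus give a basis of $\kk\otimes Y_\Z$ for every commutative ring $\kk$, with no prime excluded. In characteristic $p$, the central summand of the classical limit consists of the one-forms modulo exact forms and all their iterated inverse Cartier transforms. For $p>2$ we construct a $p$-centre, over which the algebra is free. We also show that the algebra defined by Drinfeld's relations alone over $\Z[\hbar/2]$ has $p$-torsion for every $p$, which is why we work with the subring. We do not compute that torsion, and we do not determine the whole centre in characteristic $p$.

Two devices are taken from \cite{VS}. One is to detect the classical algebra by substituting a generic Laurent series $J(z)$ for $u$ and taking residues. The other is to separate elements of an enveloping algebra by inclusion--exclusion over tensor powers. In \cite{VS} the substitution comes from an evaluation map, whose level is fixed. A fixed level cannot suffice modulo $p$, because the residue of an inverse Cartier transform is the $p$th power of the original residue. We obtain the substitution instead by quantizing the shift $u\mapsto u+J(z)$, which leaves the level free. For constant $J$ this is Drinfeld's translation automorphism. In type $A$, infinitesimal shifts of this kind occur as inner derivations of the algebras of Gaiotto, Rap\v c\'ak and Zhou \cite{GRZ}. Our construction rests on the minimal presentation and the coproduct of Guay, Nakajima and Wendlandt \cite{GNW}.

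Section~\ref{sec:classical} contains the classical statements, including injectivity of the substitution modulo $p$ (Lemma~\ref{lem:loop}). Section~\ref{sec:integral} constructs modules and automorphisms over $\Z$. In Section~\ref{sec:coproduct}, Proposition~\ref{prop:shift} quantizes the shift and Proposition~\ref{prop:degree-zero} settles current degree zero. The proof of Theorem~\ref{thm:pbw} closes that section: it establishes linear independence modulo every prime and deduces spanning over $\Z$. Section~\ref{sec:centre} treats the $p$-centre and the torsion. Appendix~\ref{app:example} works through $\widehat{\mathfrak{sl}}_3$ in characteristic $3$.

\section{Notation and statement}\label{sec:statement}

Let $\g$ be a split simple Lie algebra over $\Q$, simply laced and of rank $\ell\ge2$. Let $\h$ be its Cartan subalgebra and $\psi$ its highest root. Fix a Chevalley basis $x_\alpha,h_1,\dots,h_\ell$ with $[x_\alpha,x_{-\alpha}]=h_\alpha$, and let $\g_\Z$ be its $\Z$-span. Normalize the invariant form by $(x_\alpha,x_{-\alpha})=1$. Let $(a_{ij})_{i,j\in I}$, $I=\{0,\dots,\ell\}$, be the affine Cartan matrix, with simple roots $\alpha_i$ and null root $\delta$. We write $\{x,y\}=xy+yx$.

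The affine Yangian $Y$ is the $\Q$-algebra with generators $x^\pm_{i,r},h_{i,r}$, for $i\in I$ and $r\ge0$, and relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\quad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\quad
[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},\label{eq:basic}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm a_{ij}\{h_{i,r},x^\pm_{j,s}\},\label{eq:hx}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm a_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\},\label{eq:xx}\\
\sum_{\pi\in\mathfrak S_m}[x^\pm_{i,r_{\pi(1)}},\dots,[x^\pm_{i,r_{\pi(m)}},x^\pm_{j,s}]\dots]=0
\quad(i\ne j,\ m=1-a_{ij}).\label{eq:serre}
\end{gather}
This is the normalization $\hbar=2$; other values are discussed at the end of the section. The algebra is graded by the affine root lattice, with $x^\pm_{i,r}$ of \emph{weight} $\pm\alpha_i$ and $h_{i,r}$ of weight zero. The \emph{height} of $\sum m_i\alpha_i$ is $\sum m_i$.

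The \emph{current degree} of a word in the generators is the sum of its second indices. Let $F_rY$ be the $\Q$-span, and $F_rY_\Z$ the $\Z$-span, of the words of current degree at most $r$. Put
\[
Y_\Z=\bigcup_rF_rY_\Z\subseteq Y,\qquad Y_\kk=\kk\otimes_\Z Y_\Z
\]
for a commutative ring $\kk$, and filter $Y_\kk$ by the images of the $\kk\otimes F_rY_\Z$. The class of $y\in F_r$ in $F_r/F_{r-1}$ is its \emph{symbol} $\sigma_r(y)$.

Let $A=\Z[z^{\pm1},u]$ and $A_\Q=\Q\otimes A$. By \cite{Kassel}, the universal central extension of $\g\otimes A_\Q$ is
\begin{equation}\label{eq:bracket}
\begin{gathered}
\tor=(\g\otimes A_\Q)\oplus\Omega^1_{A_\Q}/dA_\Q,\\
[Xf,X'g]=[X,X']fg+(X,X')\,\overline{g\,df}.
\end{gathered}
\end{equation}
It is graded by weight, with $z$ and $dz$ of weight $\delta$, and by current degree, with $u$ and $du$ of degree one. Its part of current degree zero is the affine algebra $\ag=\g[z^{\pm1}]\oplus\Q c$, where $c=\overline{z^{-1}dz}$. Set
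\begin{equation}\label{eq:classical-generators}
\begin{aligned}
E^\pm_{i,r}&=x_{\pm\alpha_i}u^r,& H_{i,r}&=h_iu^r\qquad(i\ne0),\\
E^\pm_{0,r}&=x_{\mp\psi}z^{\pm1}u^r,& H_{0,r}&=h_0u^r+\overline{z^{-1}u^rdz},
\end{aligned}
\end{equation}
where $h_0=-h_\psi\in\h$. We use the following theorem. It is proved over $\mathbb C$ in the cited papers and descends to $\Q$, since all maps in it are defined over $\Q$.

\begin{theorem}[\cite{GRW,YZ}]\label{thm:zero}
The assignments $E^\pm_{i,r}\mapsto\sigma_r(x^\pm_{i,r})$ and $H_{i,r}\mapsto\sigma_r(h_{i,r})$ define an isomorphism $U(\tor)\cong\gr Y$. Let $Y^\pm$ and $Y^0$ be the subalgebras generated by the $x^\pm_{i,r}$ and by the $h_{i,r}$. Then $Y^0$ is the polynomial algebra on the $h_{i,r}$, and multiplication $Y^-\otimes Y^0\otimes Y^+\to Y$ is bijective.
\end{theorem}

We identify $\gr Y$ with $U(\tor)$ and $F_0Y$ with $U(\ag)$. Let $\Lambda$ be the image of $\Omega^1_A$ in $\Omega^1_{A_\Q}/dA_\Q$. Define Lie rings
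\[
\tor_\Z=(\g_\Z\otimes A)\oplus\Lambda,\qquad
\ag_\Z=\g_\Z[z^{\pm1}]\oplus\Z c,
\]
and put $\tor_\kk=\kk\otimes\tor_\Z$. A subscript $p$ will mean reduction modulo a prime $p$, as in $Y_p=Y_\Z/pY_\Z$.

\begin{theorem}[PBW theorem]\label{thm:pbw}
Let $B$ be a totally ordered $\Z$-basis of $\tor_\Z$, homogeneous in current degree.
\begin{enumerate}[(i)]
\item We have $F_rY_\Z=Y_\Z\cap F_rY$ for all $r$, and $\gr Y_\Z=U(\tor_\Z)$.
\item For each $b\in B$ of degree $r$, choose any $\widehat b\in F_rY_\Z$ with symbol $b$. Then the monomials
\begin{equation}\label{eq:monomials}
\widehat b_1^{\,m_1}\cdots\widehat b_t^{\,m_t},\qquad
t\ge0,\quad b_1<\dots<b_t,\quad m_1,\dots,m_t\ge1,
\end{equation}
form a $\Z$-basis of $Y_\Z$. Those of degree at most $r$ form a basis of $F_rY_\Z$.
\item For every commutative ring $\kk$, they form a basis of $Y_\kk$, and $\gr Y_\kk=U(\tor_\kk)$. If $\kk$ is a field of characteristic $p$, the summand $\kk\otimes\Lambda$ of $\tor_\kk$ is $\Omega^1_{\kk[z^{\pm1},u]}/B_\infty$, where $B_\infty$ is spanned by the forms $f^{p^s-1}df$ with $f$ a monomial and $s\ge0$.
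\end{enumerate}
\end{theorem}

The notation $B_\infty$ follows the usual notation for the iterated Cartier filtration \cite{Illusie}.

\begin{theorem}[The $p$-centre]\label{thm:centre}
Let $\kk$ be a field of characteristic $p>2$. For each $b\in B$ of degree $r$, there is a central element $\zeta_b\in F_{pr}Y_\kk$ with $\sigma_{pr}(\zeta_b)\in b^p+\tor_\kk$. The $\zeta_b$ are algebraically independent. The algebra $Y_\kk$ is free over $\kk[\zeta_b:b\in B]$, with basis the monomials \eqref{eq:monomials} whose exponents are all less than $p$.
\end{theorem}

To restore the parameter, put $\eta=\hbar/2$ and
\[
\mathcal Y=\bigoplus_{r\ge0}\eta^rF_rY_\Z\subseteq Y_\Z[\eta].
\]
This $\Z[\eta]$-algebra is generated by the elements $\eta^rx^\pm_{i,r}$ and $\eta^rh_{i,r}$. They satisfy \eqref{eq:basic}--\eqref{eq:serre} with a factor $\eta$ on the right of \eqref{eq:hx} and \eqref{eq:xx}. By Theorem~\ref{thm:pbw}, $\mathcal Y$ is free over $\Z[\eta]$ and $\mathcal Y/\eta\mathcal Y=U(\tor_\Z)$. Over a field $\kk$, its fibre at every nonzero value of $\eta$ is isomorphic to $Y_\kk$.

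\section{The classical Lie ring}\label{sec:classical}

\subsection{Generators and central basis}

\begin{lemma}\label{lem:generation}
The elements \eqref{eq:classical-generators} generate $\tor_\Z$ as a Lie ring.
\end{lemma}

\begin{proof}
Let $S$ be the subring that they generate. If $\alpha,\beta,\alpha+\beta$ are roots of $\g$, then
\begin{equation}\label{eq:root-bracket}
[x_\alpha f,x_\beta g]=\pm x_{\alpha+\beta}fg.
\end{equation}
In particular $\g_\Z\subseteq S$. Since $\ell\ge2$, any two roots are joined by a chain of roots whose successive differences are roots. Hence $\{f\in A:x_\alpha f\in S\}$ does not depend on $\alpha$. By \eqref{eq:root-bracket} it is a subring. It contains $u$ and $z^{\pm1}$, so it equals $A$. Finally,
\[
[x_\alpha,x_{-\alpha}g]=h_\alpha g,\qquad
[x_\alpha f,x_{-\alpha}g]-h_\alpha fg=\overline{g\,df}.\qedhere
\]
\end{proof}

Thus an element of $\tor_\Z$ of degree $r$ is an integral Lie polynomial of degree $r$ in the generators, and so has a lift in $F_rY_\Z$. In particular $\ag_\Z\subseteq Y_\Z$.

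For $r\ge1$, the forms of bidegree $(m,r)$ in $\Omega^1_A$ have the basis $z^{m-1}u^rdz$, $z^mu^{r-1}du$. In this basis $d(z^mu^r)$ has coordinates $(m,r)$. In bidegree $(m,0)$ the basis is $z^{m-1}dz$, which is rationally exact unless $m=0$. It follows that $\Lambda$ has the $\Z$-basis
\begin{equation}\label{eq:kappa}
c,\qquad
\kappa_{m,r}=\frac{\gcd(m,r)}{r}\,\overline{z^{m-1}u^rdz}\quad(m\in\Z,\ r\ge1).
\end{equation}
The kernel of $\Omega^1_A\to\Lambda$ is spanned by the forms $d(z^mu^r)/\gcd(m,r)$ with $(m,r)\ne(0,0)$. Let $p^s$ be the largest power of $p$ dividing $\gcd(m,r)$, and write $z^mu^r=f^{p^s}$. Modulo $p$, this form is a nonzero multiple of $f^{p^s-1}df$. Also $df\equiv0$ if the monomial $f$ is a $p$th power. This proves the description of $\kk\otimes\Lambda$ in Theorem~\ref{thm:pbw}(iii).

\subsection{Restriction to a generic loop}
Fix $L\ge1$. Take commuting variables $\xi_q$ for $|q|\le L$, and put $J=\sum_q\xi_qz^q$. Define $\theta:\tor\to\ag[\xi]$ by
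\begin{equation}\label{eq:theta}
\theta(Xf)=Xf(z,J),\qquad
\theta(\overline\omega)=\Res_{z=0}\bigl(\omega|_{u=J}\bigr)\,c.
\end{equation}
Pullback commutes with $d$, and exact forms have no residue. So $\theta$ is a Lie homomorphism. It is the identity on $\ag$, turns current degree into degree in $\xi$, and maps $\tor_\Z$ into $\ag_\Z[\xi]$.

\begin{lemma}\label{lem:loop}
Every finite-dimensional subspace of $\tor_p$ is mapped injectively to $\ag_p[\xi]$ by $\theta$ once $L$ is large.
\end{lemma}

\begin{proof}
The map sends the current summand into $\g_p[z^{\pm1}][\xi]$ and the central summand into $\Fp[\xi]c$, so we may treat them separately. The coefficient of $\xi_0^r$ in $\theta(\sum_{m,s}X_{m,s}z^mu^s)$ is $\sum_mX_{m,r}z^m$. This gives injectivity on the current summand.

Put $g=\gcd(m,r)$. Then
\[
\theta(\kappa_{m,r})=\frac gr\,\bigl([z^{-m}]J^r\bigr)\,c.
\]
Every monomial $\xi_{q_1}\cdots\xi_{q_r}$ occurring here has $q_1+\dots+q_r=-m$. Different basis elements \eqref{eq:kappa} therefore involve different monomials, and it suffices to show that each image is nonzero modulo $p$.

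If $m=0$, the coefficient of $\xi_0^r$ is $1$. If $0<|m|\le L$, let $w$ be the largest power of $p$ dividing $g$. The coefficient of $\xi_{-m/w}^w\xi_0^{r-w}$ is
\[
\frac gr\binom rw=\frac gw\binom{r-1}{w-1}.
\]
The first factor is prime to $p$. Since $w\mid r$, the second is congruent to $1$ by Lucas' theorem.
\end{proof}

\subsection{Primitive elements and tensor powers}
Let $\mathfrak a$ be a Lie algebra over $\Fp$ with an ordered basis. Let $\epsilon$ be the counit of $U(\mathfrak a)$, and let $\Delta_0^{(n)}:U(\mathfrak a)\to U(\mathfrak a)^{\otimes n}$ be the iterated coproduct. Write $P(\mathfrak a)$ for the span of the primitive elements $b^{p^s}$, where $b$ runs over the basis and $s\ge0$. The next lemma is a case of the Heyneman--Radford theorem \cite[Section~5.3]{Montgomery}. We prove it by adapting the characteristic-zero argument of \cite{VS}.

\begin{lemma}\label{lem:separation}
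Every primitive element of $U(\mathfrak a)$ lies in $P(\mathfrak a)$. Moreover, let $0\ne v\in\ker\epsilon$. There is a finite-dimensional subspace $P_v\subseteq P(\mathfrak a)$ with the following property. If an algebra homomorphism $\varphi:U(\mathfrak a)\to C$ is injective on $P_v$, then $\varphi^{\otimes n}\Delta_0^{(n)}(v)\ne0$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Expand the exponents of an ordered monomial in base $p$. This writes it as an ordered product of elements $b^{p^s}$, each occurring fewer than $p$ times. Call the number of factors its length. Let $l$ be the largest length in $v$, and let $P_v$ be spanned by the factors occurring in $v$.

Put $D_l=(\mathrm{id}-\epsilon)^{\otimes l}\Delta_0^{(l)}$. On a product of primitive elements, $D_l$ sums over the distributions of the factors among $l$ positions that leave no position empty. So it kills monomials of length less than $l$ and symmetrizes those of length $l$. Distinct monomials of length $l$ produce disjoint sets of basis tensors. Their coefficients are products of factorials of integers less than $p$. Hence $0\ne D_l(v)\in P_v^{\otimes l}$.

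If $v$ is primitive, this forces $l=1$, which is the first assertion. In general it gives $\varphi^{\otimes l}D_l(v)\ne0$. But $D_l(v)$ is an alternating sum of the elements $\Delta_0^{(n)}(v)$, $1\le n\le l$, with units inserted in the other $l-n$ positions. One of these terms has nonzero image.
\end{proof}

\begin{lemma}\label{lem:loop-primitive}
The homomorphism $\theta:U(\tor_p)\to U(\ag_p)[\xi]$ maps $P(\tor_p)$ into $P(\ag_p)[\xi]$. It is injective on any given finite-dimensional subspace of $P(\tor_p)$ once $L$ is large.
\end{lemma}

\begin{proof}
The first assertion holds because $\theta$ preserves primitivity. For the second, fix a finite set of basis elements of $\tor_p$, and choose $L$ as in Lemma~\ref{lem:loop} for their span. Let $v=\sum\lambda_{b,s}b^{p^s}\ne0$, with $b$ in this set, and let $e$ be the largest $s$ that occurs. Since $\lambda_{b,e}\in\Fp$, the leading term of $\theta(v)$ in $S(\ag_p)[\xi]$ is
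\[
\sum_b\lambda_{b,e}\theta(b)^{p^e}=\theta\Bigl(\sum_b\lambda_{b,e}b\Bigr)^{p^e}\ne0.\qedhere
\]
\end{proof}

This proof uses that $c$ is a variable in $S(\ag_p)$. The lemma fails when $c$ is specialized; see Appendix~\ref{app:example}.

\section{The integral form}\label{sec:integral}

Write $e_i=x^+_{i,0}$, $f_i=x^-_{i,0}$ and $\htil_i=h_{i,1}-h_{i,0}^2$. Relations \eqref{eq:basic}--\eqref{eq:xx} give
\begin{equation}\label{eq:recursion}
[\htil_i,x^\pm_{j,r}]=\pm a_{ij}x^\pm_{j,r+1},\qquad
[x^\pm_{i,1},x^\pm_{i,0}]=\pm2(x^\pm_{i,0})^2.
\end{equation}
Every node $j$ has a neighbour $i$ with $a_{ij}=-1$, and then
\begin{equation}\label{eq:higher}
x^\pm_{j,r+1}=\mp[\htil_i,x^\pm_{j,r}],\qquad h_{j,r}=[x^+_{j,r},f_j].
\end{equation}
So the ring $Y_\Z$ is generated by the elements $e_i,f_i,\htil_i$.

\subsection{Truncated modules}
Let $Y^\pm_\Z$ and $Y^0_\Z$ be the subrings generated by the $x^\pm_{i,r}$ and by the $h_{i,r}$. For $N\ge0$, let $Y^+_{>N}$ be the part of $Y^+$ of height greater than $N$. Put $M_N=Y/YY^+_{>N}$. Let $M_{N,\Z}$ be the image of $Y_\Z$ in $M_N$, and put $M_{N,p}=M_{N,\Z}/pM_{N,\Z}$.

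\begin{lemma}\label{lem:modules}
The weights of $M_N$ have height at most $N$. The maps $Y\to M_N$ and $Y_p\to M_{N,p}$ are injective on any given finite-dimensional subspace once $N$ is large. The polynomial ring $\Fp[h_{i,r}]$ embeds in $M_{0,p}$, and hence in $Y_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:hx} and induction on $r$, the commutator $[h_{i,r},x^\pm_{j,s}]$ lies in both $\sum_tY^0_\Z x^\pm_{j,t}$ and $\sum_tx^\pm_{j,t}Y^0_\Z$. Together with \eqref{eq:basic}, this shows that multiplication
\[
Y^-_\Z\otimes Y^0_\Z\otimes Y^+_\Z\longrightarrow Y_\Z
\]
is surjective. Its source is torsion-free, so it is injective by Theorem~\ref{thm:zero}. Since $Y^+_{>N}$ is an ideal of $Y^+$, we have $YY^+_{>N}=Y^-Y^0Y^+_{>N}$. Thus $Y_\Z\to M_{N,\Z}$ is the projection onto the direct summand in which the third factor has height at most $N$. These summands exhaust $Y_\Z$, and the part of $M_{0,\Z}$ of weight zero is $Y^0_\Z=\Z[h_{i,r}]$. All the assertions follow.
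\end{proof}

\subsection{Automorphisms}\label{subsec:automorphisms}
The anti-automorphism of $Y$ that exchanges $x^+_{i,r}$ with $x^-_{i,r}$ and fixes $h_{i,r}$ preserves $Y_\Z$ and $\ag_\Z$. It negates weights.

By \eqref{eq:recursion}, $(\ad x^\pm_{i,0})^3$ kills $\htil_j$, and for $t\in\Z$,
\begin{equation}\label{eq:exp}
\exp(t\ad x^\pm_{i,0})(\htil_j)=\htil_j\mp ta_{ij}x^\pm_{i,1}+t^2a_{ij}(x^\pm_{i,0})^2.
\end{equation}
The same cube kills $\ag$, and the exponential preserves $\ag_\Z$. Hence $\exp(t\ad x^\pm_{i,0})$ is a filtered automorphism of $Y_\Z$. So is
\[
T_i=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i).
\]
For a real affine root $\beta=\alpha+m\delta$, put $x_\beta=x_\alpha z^m$. Then $T_i(x_\beta)=\pm x_{s_i\beta}$, where $s_i$ is the simple reflection.

\begin{lemma}\label{lem:gamma}
There is a $\Z[[t]]$-algebra automorphism $\gamma=\sum_{s\ge0}\gamma_st^s$ of $Y_\Z[[t]]$ with $\gamma_s(F_rY_\Z)\subseteq F_{r+s}Y_\Z$. On symbols it induces the automorphism of $U(\tor)[[t]]$ given by the substitution $z\mapsto z(1+tu)$.
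\end{lemma}

\begin{proof}
Extend $u^r\mapsto x^\pm_{i,r}$ and $u^r\mapsto h_{i,r}$ linearly to maps $f\mapsto x_i^\pm(f)$ and $f\mapsto h_i(f)$. Put
\[
\gamma\bigl(x_0^\pm(f)\bigr)=x^\pm_0\bigl((1+tu)^{\pm1}f\bigr),
\]
and let $\gamma$ fix the other generators. The relation $[x^+_0(f),x^-_0(g)]=h_0(fg)$ is preserved because the two factors cancel. Every other relation is carried to a relation of the same form with different arguments. So $\gamma$ is defined on $Y[[t]]$, and its inverse is obtained by changing the sign of the exponent. The formulas give integrality and the bound on the filtration. The induced map on symbols agrees with the substitution on the elements $E^\pm_{i,r}$, which generate $\tor$.
\end{proof}

\section{Coproduct and loop shifts}\label{sec:coproduct}

\subsection{Tensor products of bounded modules}
Call a $Y$-module \emph{bounded} if it is graded by the affine root lattice and the heights of its weights are bounded above. The modules $M_N$ are bounded. We use two results of Guay, Nakajima and Wendlandt, rescaled to $\hbar=2$. Their hypotheses hold because $a_{ij}\in\{0,-1\}$ for $i\ne j$ and the diagram is connected and affine.

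\begin{theorem}[{\cite[Theorems~2.13, 4.9 and Proposition~5.18]{GNW}}]\label{thm:gnw}
\leavevmode
\begin{enumerate}[(i)]
\item The algebra $Y$ is presented by the generators of current degree at most one, the defining relations of current degree at most one, and the relations $[h_{i,1},h_{j,1}]=0$.
\item There is a homomorphism $\Delta$ from $Y$ to a completion of $Y\otimes Y$ that acts on the tensor product of any two bounded modules. The elements of $\ag$ are primitive, and
\begin{equation}\label{eq:coproduct}
\Delta(\htil_i)=\htil_i\otimes1+1\otimes\htil_i+\Omega_i,\qquad
\Omega_i=-2\sum_{\beta}(\alpha_i,\beta)\,x_{-\beta}\otimes x_\beta,
\end{equation}
where $\beta$ runs over the positive real roots.
\end{enumerate}
\end{theorem}

A tensor product of bounded modules is bounded. So $Y$ acts on $M_N^{\otimes n}$, and we denote this action by $\Delta^{(n)}$. With superscripts marking tensor positions,
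\begin{equation}\label{eq:iterated}
\Delta^{(n)}(\htil_i)=\sum_\nu\htil_i^{(\nu)}+\sum_{\mu<\nu}\Omega_i^{(\mu\nu)}.
\end{equation}
For every real root $\beta$ and every $j\in I$, we have $[h_jz^q,x_\beta]=(\alpha_j,\beta)x_{\beta+q\delta}$. Therefore
\begin{equation}\label{eq:omega-symmetry}
[\Omega_i,h_jz^q\otimes1]\ \text{ and }\ [\Omega_i,1\otimes h_jz^q]\ \text{ are symmetric in } i,j,
\end{equation}
since the term of $\beta$ depends on $i,j$ only through $(\alpha_i,\beta)(\alpha_j,\beta)$. The same symmetry holds inside $Y$. This is related to the real-root identities of \cite[Section~3]{GNW}, but we give a direct proof.

\begin{lemma}\label{lem:symmetry}
For $i,j\in I$ and $q\in\Z$, we have $[\htil_i,h_jz^q]=[\htil_j,h_iz^q]$.
\end{lemma}

\begin{proof}
Both sides vanish for $q=0$, so let $q\ne0$. For $a=\sum_{i\ne0}a_ih_i\in\h$, put $\htil(a)=\sum_{i\ne0}a_i\htil_i$. By \eqref{eq:recursion}, $\htil_0-\htil(h_0)$ commutes with $\ag$. So it suffices to prove that
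\[
R(a,a')=[\htil(a),a'z^q]-[\htil(a'),az^q]
\]
vanishes for $a,a'\in\h$.

Both commutators have the symbol $(a,a')\overline{z^qdu}$. Hence $R(a,a')\in F_0Y=U(\ag)$. By \eqref{eq:coproduct} and \eqref{eq:omega-symmetry}, the element $R=R(a,a')$ acts on every $M_N\otimes M_N$ as $R\otimes1+1\otimes R$. It also acts through the ordinary coproduct of $U(\ag)$. By Lemma~\ref{lem:modules} it is primitive, so it lies in $\ag$. Its weight is $q\delta$. Thus
\[
R(a,a')=\rho(a,a')z^q
\]
for an alternating bilinear map $\rho:\h\times\h\to\h$.

We show that $\rho$ commutes with the finite Weyl group. Fix $i\ne0$, and let $U_i$ be the subalgebra generated by $e_i,f_i$. By \eqref{eq:basic} and \eqref{eq:recursion}, the elements $x^+_{i,1},\htil_i,x^-_{i,1}$ span the adjoint representation of $\mathfrak{sl}_2$ modulo $U_i$. Hence $T_i(\htil_i)\equiv-\htil_i$ modulo $U_i$. Also $T_i$ fixes $\htil(a)$ if $\alpha_i(a)=0$. So there is $Q\in U_i$ with
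\[
T_i\htil(a)=\htil(s_ia)+\alpha_i(a)Q\qquad(a\in\h).
\]
The element $az^q$ commutes with $U_i$ when $\alpha_i(a)=0$. Hence $[Q,az^q]=\alpha_i(a)Q'$ for some $Q'$ independent of $a$. The two terms involving $Q$ in $T_iR(a,a')$ therefore cancel, and $s_i\rho(a,a')=\rho(s_ia,s_ia')$.

For a root $\alpha$ of $\g$, we now get
\[
s_\alpha\rho(h_\alpha,a)=\rho(-h_\alpha,a-\alpha(a)h_\alpha)=-\rho(h_\alpha,a),
\]
so $\rho(h_\alpha,a)\in\Q h_\alpha$. For distinct nodes $i,j\ne0$, it follows that $\rho(h_i,h_j)\in\Q h_i\cap\Q h_j=0$. Thus $\rho=0$.
\end{proof}

\subsection{The shifted action}
Fix $L,N,n$. Take one set of variables $\xi_q^{(\nu)}$ for each tensor position, and put
\[
V=M_N^{\otimes n}[\xi],\qquad V_\Z=M_{N,\Z}^{\otimes n}[\xi].
\]
Let $\Theta_n=\theta^{\otimes n}\Delta_0^{(n)}$ be the action of $U(\tor)$ on $V$, where the $\nu$th copy of $\theta$ uses the variables $\xi^{(\nu)}$. It agrees with $\Delta^{(n)}$ on $U(\ag)$.

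\begin{proposition}\label{prop:shift}
There is a $\Q[\xi]$-linear action $\Psi_n$ of $Y$ on $V$ with the following properties.
\begin{enumerate}[(i)]
\item If $y\in F_rY$, then $\Psi_n(y)$ has degree at most $r$ in $\xi$, and its component of degree $r$ is $\Theta_n(\sigma_r(y))$.
\item The ring $\Psi_n(Y_\Z)$ preserves $V_\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a generator $y$ of degree zero, put $\Psi_n(y)=\Delta^{(n)}(y)$. For a generator of degree one, put
\begin{equation}\label{eq:shift}
\Psi_n(y)=\Delta^{(n)}(y)+\Theta_n(\sigma_1(y)).
\end{equation}
We check the relations of Theorem~\ref{thm:gnw}(i). Those of degree zero are clear. A relation of degree one has the form $G_1=G_0$. Here $G_0$ involves only generators of degree zero, and $G_1$ is a Lie polynomial, linear in the generators of degree one, that vanishes in $\tor$. The relation holds for $\Delta^{(n)}$. Passing to $\Psi_n$ changes its left side by $\Theta_n$ of the value of $G_1$ in $\tor$, which is zero.

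The remaining relation is equivalent to $[\htil_i,\htil_j]=0$. Since $[\htil_i,\htil_j]=0$ in $Y$ and $[H_{i,1},H_{j,1}]=0$ in $\tor$, we have
\[
[\Psi_n(\htil_i),\Psi_n(\htil_j)]
=[\Delta^{(n)}(\htil_i),\Theta_n(H_{j,1})]-[\Delta^{(n)}(\htil_j),\Theta_n(H_{i,1})].
\]
Moreover,
\[
\Theta_n(H_{j,1})=\sum_{\nu,q}\xi^{(\nu)}_q(h_jz^q)^{(\nu)}+\delta_{j0}\sum_\nu\xi_0^{(\nu)}c^{(\nu)},
\]
and $c$ is central in $Y$. The commutator of \eqref{eq:iterated} with $(h_jz^q)^{(\nu)}$ is symmetric in $i,j$, by Lemma~\ref{lem:symmetry} and \eqref{eq:omega-symmetry}. So the difference vanishes, and $\Psi_n$ is an action.

Property (i) holds for $e_i,f_i,\htil_i$ by construction, and it is preserved by sums and products. By \eqref{eq:higher} it holds for all the Drinfeld generators, and hence on $F_rY$. Property (ii) need only be checked on $e_i,f_i,\htil_i$. There it follows from \eqref{eq:iterated} and \eqref{eq:shift}, because $\ag_\Z\subseteq Y_\Z$ and the coefficients in \eqref{eq:coproduct} are integers.
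\end{proof}

We shall use the proposition in the following form.

\begin{lemma}\label{lem:vanishing}
Suppose that $y\in F_rY\cap pY_\Z$ and that $\sigma_r(y)\in U(\tor_\Z)$. Let $v\in U(\tor_p)$ be the reduction of $\sigma_r(y)$. Then $\Theta_n(v)$ acts as zero on $M_{N,p}^{\otimes n}[\xi]$ for all $L,N,n$.
\end{lemma}

\begin{proof}
The operator $\Psi_n(y)$ maps $M_{N,\Z}^{\otimes n}$ into $pV_\Z$. So does its component of degree $r$ in $\xi$.
\end{proof}

\subsection{Current degree zero and separation}
It is not yet clear that the affine algebra survives in $Y_p$, since its elements might be divisible by $p$ in $Y_\Z$.

\begin{proposition}\label{prop:degree-zero}
The homomorphism $U(\ag_p)\to Y_p$ is injective on $P(\ag_p)$.
\end{proposition}

\begin{proof}
Let $K\subseteq P(\ag_p)$ be the kernel. It is graded by weight. Since $P(\ag_p)$ is the space of all primitive elements, $K$ is stable under the exponentials and the anti-automorphism of Section~\ref{subsec:automorphisms}. The weights of $P(\ag_p)$ are of three kinds.

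\emph{Weight zero.} These elements are polynomials in the $h_{i,0}$. By Lemma~\ref{lem:modules}, $K$ is zero in this weight.

\emph{Weight $p^s\beta$, with $\beta$ real.} The weight space is spanned by $x_\beta^{p^s}$. Suppose that this element lies in $K$. Applying a product of the $T_j$, we get $e_i^{p^s}\in K$ for some $i$. Applying $\exp(\ad f_i)$, we get $(e_i-h_{i,0}-f_i)^{p^s}\in K$. Its component of weight zero has leading term $\pm h_{i,0}^{p^s}$ in $S(\ag_p)$. This contradicts the first case.

\emph{Weight $m\delta$, with $m\ne0$.} By the anti-automorphism we may assume that $m>0$. An element of $K$ of this weight is the reduction of
\[
y=\sum_{i\ne0}\ \sum_{p^s\mid m}\lambda_{i,s}\bigl(h_iz^{m/p^s}\bigr)^{p^s}\in pY_\Z,
\qquad\lambda_{i,s}\in\Z.
\]
By Lemma~\ref{lem:gamma}, $\gamma_m(y)$ lies in $F_mY\cap pY_\Z$ and has the symbol
\[
\sum_{i,s}\lambda_{i,s}\bigl(h_i(zu)^{m/p^s}\bigr)^{p^s}.
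\]
Apply Lemma~\ref{lem:vanishing} with $n=1$ and $N=0$, and specialize $J$ to $z^{-1}$. We find that $\sum\lambda_{i,s}h_{i,0}^{p^s}$ acts as zero on $M_{0,p}$. By Lemma~\ref{lem:modules}, every $\lambda_{i,s}$ is divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pbw}]
Lifts $\widehat b$ exist by Lemma~\ref{lem:generation}. By Theorem~\ref{thm:zero}, the monomials \eqref{eq:monomials} of degree at most $r$ form a $\Q$-basis of $F_rY$.

\emph{Linear independence modulo $p$.} Suppose that the monomials are dependent in $Y_p$. Then some nonempty combination $y$ of them, with integer coefficients prime to $p$, lies in $pY_\Z$. Let $r$ be the largest degree that occurs. The symbol $\sigma_r(y)$ is a combination of distinct ordered monomials of $U(\tor_\Z)$, so its reduction $v\in U(\tor_p)$ is nonzero. We have $\epsilon(v)=0$. This is clear for $r>0$. For $r=0$ it follows by applying to $y$ the homomorphism $Y_\Z\to\Z$ that kills the generators.

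Take $P_v$ as in Lemma~\ref{lem:separation}. By Lemma~\ref{lem:loop-primitive}, we can choose $L$ so that $\theta$ embeds $P_v$ in $P'[\xi]$ for a finite-dimensional subspace $P'\subseteq P(\ag_p)$. By Proposition~\ref{prop:degree-zero} and Lemma~\ref{lem:modules}, we can choose $N$ so that $P'$ embeds in $\End(M_{N,p})$. The composite
\[
\varphi:U(\tor_p)\xrightarrow{\ \theta\ }U(\ag_p)[\xi]\longrightarrow\End(M_{N,p})[\xi]
\]
is then injective on $P_v$. So $\varphi^{\otimes n}\Delta_0^{(n)}(v)\ne0$ for some $n$. Since $\End(M_{N,p})^{\otimes n}$ embeds in $\End(M_{N,p}^{\otimes n})$, the operator $\Theta_n(v)$ is nonzero. This contradicts Lemma~\ref{lem:vanishing}.

\emph{Spanning over $\Z$.} Expand $y\in Y_\Z$ in the monomials over $\Q$, and let $D$ be the least common denominator of its coefficients. If a prime $p$ divides $D$, then $Dy\in pY_\Z$ has integer coefficients that are not all divisible by $p$. We have just excluded this. Hence $D=1$.

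\emph{The filtration.} It follows that $Y_\Z\cap F_rY$ is the $\Z$-span of the monomials of degree at most $r$. These monomials lie in $F_rY_\Z$, which proves (i) and (ii). Part (iii) follows by extension of scalars and the description of $\kk\otimes\Lambda$ after \eqref{eq:kappa}.
\end{proof}

\section{Central elements and torsion}\label{sec:centre}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
We may take $\kk=\Fp$ and extend scalars afterwards. Let $Z\subseteq U(\tor_p)$ be the associated graded of the centre of $Y_p$. It is graded by weight and current degree. Put
\[
S=\{x\in\tor_p:\ x^p\in Z+\tor_p\}.
\]
By Jacobson's formula, $x\mapsto x^p$ is $\Fp$-linear modulo $\tor_p$. So $S$ is a subspace, graded in both senses. We show that $S=\tor_p$.

Since $p\ge3$, the derivation $\ad(e_i^p)=(\ad e_i)^p$ kills the generators $e_j,f_j,\htil_j$. Hence $e_i^p$ is central, and $e_i\in S$.

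The automorphisms $\exp(\ad e_i)$ and $\exp(\ad f_i)$ preserve $Z$ and $\tor_p$, and hence $S$. Taking weight components, we see that $S$ is stable under $\ad e_i$ and $\ad f_i$. By Lemma~\ref{lem:generation} it is stable under $\ad\ag_p$.

The automorphism $\gamma$ of $Y_p[[t]]$ preserves the centre, so its coefficients preserve $Z$. For $x\in\tor_p$, the coefficient of $t^p$ in $\gamma(x^p)=\gamma(x)^p$ is $\gamma_1(x)^p$ modulo $\tor_p$. Thus $S$ is stable under $\gamma_1$, which is the Lie derivative along $uz\,\partial/\partial z$.

By \eqref{eq:root-bracket}, the space $\{f:x_\alpha f\in S\}$ is independent of $\alpha$ and is stable under multiplication by $z^{\pm1}$. It contains $1$, and $\gamma_1(x_\alpha zu^r)=x_\alpha zu^{r+1}$. So it is all of $\Fp[z^{\pm1},u]$. Next,
\[
[x_\alpha z^l,x_{-\alpha}z^{m-l}u^r]=h_\alpha z^mu^r+l\,\overline{z^{m-1}u^rdz}.
\]
Taking $l=0,1$ shows that $h_\alpha z^mu^r$ and $\overline{z^{m-1}u^rdz}$ lie in $S$. Finally,
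\[
\gamma_1\bigl(\overline{z^{m-1}u^rdz}\bigr)=m\,\overline{z^{m-1}u^{r+1}dz}+\overline{z^mu^rdu}.
\]
These elements span $\tor_p$, so $S=\tor_p$. Taking components of degree $pr$ gives the elements $\zeta_b$.

Consider the products $\prod_b\zeta_b^{n_b}\prod_b\widehat b^{\,m_b}$ with $0\le m_b<p$, the second product being ordered. The symbol of such a product has leading term $\prod_bb^{pn_b+m_b}$ in $S(\tor_p)$. These leading terms run once through the monomial basis of $S(\tor_p)$. So the symbols form a homogeneous basis of $U(\tor_p)$, and the products form a basis of $Y_p$.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $\widetilde{\mathcal Y}$ be the $\Z[\eta]$-algebra defined by \eqref{eq:basic}--\eqref{eq:serre}, with a factor $\eta$ on the right of \eqref{eq:hx} and \eqref{eq:xx}. Then $\mathcal Y$ is the quotient of $\widetilde{\mathcal Y}$ by its $\Z$-torsion, and $\widetilde{\mathcal Y}$ has $p$-torsion for every prime $p$.
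\end{proposition}

\begin{proof}
The Yangian over $\Q[\eta]$ has a PBW basis \cite[Corollary~1]{YZ}. So the surjection $\widetilde{\mathcal Y}\to\mathcal Y$ becomes an isomorphism over $\Q$. Its target is torsion-free, so its kernel is the torsion.

Formula \eqref{eq:bracket} also defines a Lie ring
\[
\tor'=(\g_\Z\otimes A)\oplus\Omega^1_A/(dA+\Z[u]\,du).
\]
The elements \eqref{eq:classical-generators} of $\tor'$ satisfy the relations with $\eta=0$. Indeed, the cocycle contributes only to $[H_{i,r},H_{j,s}]$ and $[E^+_{i,r},E^-_{i,s}]$, and there the discrepancies lie in $\Z[u]\,du$. This gives a homomorphism $\widetilde{\mathcal Y}\to U(\Fp\otimes\tor')$.

By the proof of Lemma~\ref{lem:generation}, some Lie polynomial $w$ in the $e_i,f_i$ has the value $\overline{z^{p-1}dz}$ in $\tor'$. Its value in $\ag$ is zero, so $w$ is a torsion element of $\widetilde{\mathcal Y}$. But $\overline{z^{p-1}dz}$ generates a direct summand $\Z/p\Z$ of $\tor'$. So $w$ has nonzero image in $U(\Fp\otimes\tor')$, and its order is divisible by $p$.
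\end{proof}

\appendix
\section{The argument for \texorpdfstring{$\widehat{\mathfrak{sl}}_3$}{affine sl(3)} in characteristic three}\label{app:example}

Let $\g=\mathfrak{sl}_3$, with matrix units $E_{ab}$, and let $p=3$.

\subsection{A basis and its central elements}
A basis $B$ consists of the elements $E_{ab}z^mu^r$ with $a\ne b$, the elements $h_1z^mu^r$ and $h_2z^mu^r$, and the elements \eqref{eq:kappa}. One may order it first by $r$, then by $m$, and then by any order on the at most nine elements of bidegree $(m,r)$.

The denominators in \eqref{eq:kappa} are realized by integral brackets. For instance,
\[
[E_{12}u,E_{21}zu^2]-[E_{12},E_{21}zu^3]=\overline{zu^2du}
=-\tfrac13\,\overline{u^3dz}=-\kappa_{1,3}.
\]
For $L=1$ we get $\theta(\kappa_{1,3})=(\xi_{-1}\xi_0^2+\xi_{-1}^2\xi_1)c$, which is nonzero modulo $3$. On the other hand,
\[
[E_{12}z,E_{21}z^2]-[E_{12},E_{21}z^3]=\overline{z^2dz}
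\]
vanishes in $\tor_3$, although $z^2dz$ is not exact in characteristic $3$. This is the class used in Proposition~\ref{prop:torsion}.

\subsection{Free level and tensor powers}
Modulo $3$ we have $J^3=\sum_q\xi_q^3z^{3q}$. Hence
\[
\theta(\kappa_{1,1})=\xi_{-1}c,\qquad\theta(\kappa_{3,3})=\xi_{-1}^3c.
\]
For a scalar $\lambda$, the element $v_\lambda=\lambda^2\kappa_{3,3}-\kappa_{1,1}^3$ is primitive, and
\[
\theta(v_\lambda)=\xi_{-1}^3(\lambda^2c-c^3).
\]
So $v_\lambda$ acts as zero, through $\theta$, on every affine module of level $\lambda$ and on every tensor product of such modules. It acts nontrivially on $M_{0,3}[\xi]$, where $c$ is a free variable.

A single loop is not enough even when the level is free. The element $v=c^2\kappa_{3,3}-\kappa_{1,1}^3$ satisfies $\theta(v)=0$. Put $a=\xi^{(1)}_{-1}$, $b=\xi^{(2)}_{-1}$ and $c_\nu=c^{(\nu)}$. Then
\begin{align*}
\Theta_2(v)&=(c_1+c_2)^2(a^3c_1+b^3c_2)-a^3c_1^3-b^3c_2^3\\
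&=(b^3-a^3)\,c_1c_2(c_1-c_2),
\end{align*}
which is nonzero on $M_{0,3}^{\otimes2}[\xi]$. By Lemma~\ref{lem:vanishing}, no element of $F_3Y_\Z$ with symbol $c^2\kappa_{3,3}-\kappa_{1,1}^3$ is divisible by $3$ in $Y_\Z$.

\end{document}
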